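# Timed session types over networks with latency

Claude

*Autonomous unpublished manuscript*

**Abstract.** A timed session type prescribes which messages a service exchanges, and when. Under synchronous communication one can decide whether a type has a compliant partner, construct the most general one, and decide subtyping. We study these problems for unbounded FIFO queues in which each message takes an unknown time between two given bounds. The partner then does not know the values of the service's clocks. We prove that the existence of a compliant partner is nevertheless decidable for strongly non-Zeno types with conjunctive guards. No bound is assumed on the queues or on the partner's memory. For partners that keep a bounded number of messages outstanding, we construct a canonical compliant and decide semantic subtyping. Three undecidability results show that none of these hypotheses can be dropped.

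## 1. Introduction

A session type is the protocol that one endpoint of a conversation promises to follow [18]. Bartoletti, Cimoli and Murgia [3] added clocks to binary session types, and developed an exact theory of the resulting *timed session types* (TSTs). Since deadlines may conflict, a TST need not have any compliant counterpart. They showed how to decide whether one exists (*admissibility*), how to construct a canonical one, and how to derive a decision procedure for subtyping.

In that theory a message is received at the instant it is sent. In a deployed system, messages spend time in transit and in buffers. The asynchronous theories of timed sessions [6, 7, 8, 23, 24] give sufficient conditions for progress, and they place a message in the receiver's queue without delay. An exact theory faces two obstacles. Asynchronous compliance and subtyping are undecidable even without clocks [11, 20]. Latency also hides the clocks of one endpoint from the other, and timed control under partial observation is undecidable in general [10]. The conclusions of [3] raise the problem of asynchronous admissibility, and suggest adapting the kind system used in the synchronous case.

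We determine when admissibility and subtyping are decidable for binary sessions with urgent inputs, unbounded queues and latency.

**Sessions with latency.** Consider a seller that issues a quote, accepts an order within 4 time units, and ships within 1 time unit of the order, but no sooner than 4 after the quote:

$$p_0 = {?}\mathtt{order}\{x\le 4,\ x'\}.\,{!}\mathtt{ship}\{x\ge 4\wedge x'\le 1\}$$

$$p_1 = {!}\mathtt{quote}\{x=5,\ x\}.\,p_0 \qquad\qquad p_2 = {!}\mathtt{quote}\{x\ge 5,\ x\}.\,p_0$$

Each pair of braces contains a guard, followed by the clocks to be reset. The order has to be read when $3\le x\le 4$, and synchronously both $p_1$ and $p_2$ are admissible.

Now let each message take between 0 and 1 time units. A client of $p_1$ can send the order at time 8. A client of $p_2$ may know the time of the quote only up to 1 time unit, and the delay of the order adds one more. Hence $p_2$ has no compliant client. Yet both types enter $p_0$ with $x=0$. Admissibility therefore depends on what the client *knows*, which a kind in the sense of [3] does not record.

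**Contributions.** A partner is an arbitrary program, which may use timeouts and unbounded memory. A TST is *convex* if its guards are conjunctions of atoms. *Jitter* is the difference between the largest and the smallest latency. A *window* bounds the number of messages that the partner keeps outstanding.

1. Admissibility of convex, strongly non-Zeno TSTs is decidable for every latency interval, with no window assumed. A compliant partner that stores boundedly many timestamps can be constructed whenever any compliant partner exists (Theorem 6.2).
2. For every finite window and every convex TST, we compute a canonical compliant, which describes exactly the compliant partners (Theorems 4.6 and 5.7).
3. For every finite window, semantic subtyping of convex TSTs is decidable (Theorem 7.2).
4. Removing any one hypothesis makes the corresponding problem undecidable (Theorems 8.1–8.3).

Convexity is needed only in the presence of jitter. This gives the following classification.

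| Guards and latency | Window | Types | Admissibility | Subtyping |
|---|---|---|---|---|
| convex, or no jitter | finite | all | decidable | decidable |
| convex, or no jitter | none | non-Zeno | decidable | undecidable |
| convex and no jitter | none | all | undecidable | undecidable |
| arbitrary, with jitter | finite or none | non-Zeno | undecidable | undecidable |

The main point of the positive results is that the partner's knowledge is a tropical polyhedron with *one real constant per inequality*. Such a set has a description of bounded size, however long the conversation has been.

**Applications.** The middleware described in [3] rejects inadmissible contracts, lets a client accept a contract through its canonical compliant, and monitors sessions. Our results give counterparts of these three operations that take latency into account.

**Structure of the paper.** Sections 2 and 3 define the model. Section 4 introduces the canonical compliant, and Section 5 shows that it is computable. Section 6 removes the window, Section 7 treats subtyping, and Section 8 states the negative results. Related work is discussed in Section 9. The longer proofs are in Appendices A–D.

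## 2. Timed session types: syntax and asynchronous semantics

Fix finite sets of action names and of clocks. A *guard* is a Boolean combination of atoms $x\circ n$ and $x-x'\circ n$, where $n\in\mathbb N$ and $\circ\in\{<,\le,=,\ge,>\}$.

**Definition 2.1 (Timed session type [3]).** TSTs are the closed terms of the grammar

$$p ::= \mathbf 1 \ \mid\ \bigoplus_{i\in I} {!}a_i\{g_i,R_i\}.p_i \ \mid\ \sum_{i\in I} {?}a_i\{g_i,R_i\}.p_i \ \mid\ \mathrm{rec}\,X.p \ \mid\ X$$

Here $I$ is finite and non-empty, the $a_i$ in a choice are distinct, $g_i$ is a guard, $R_i$ is a set of clocks to reset, and recursion is guarded.

Up to unfolding, a TST is a finite graph. Each of its states is $\mathbf 1$, an internal choice ($\oplus$) or an external choice ($\sum$).

**Definition 2.2 (Convex and non-Zeno types).** A TST is *convex* if all its guards are conjunctions of atoms. It is *non-Zeno* if for every cycle there is a clock that is reset on some edge of the cycle and is required to be at least 1 by some guard of the cycle.

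The second condition is strong non-Zenoness [26], whose use for TSTs is suggested in [3].

A *trace* is a finite sequence of actions $({!}a,t)$ or $({?}a,t)$ with non-decreasing times $t\ge0$. We write $\mathrm{end}(h)$ for the last time in $h$, or 0 if $h$ is empty.

A *valuation* $v$ gives the instant $v(x)$ at which each clock $x$ was last reset, and the instant $v(z)$ of the last action. Initially all of these are 0. At time $t$ the clock $x$ has value $t-v(x)$. A *run* of $p$ is a trace spelled by a path from $p$ on which every guard holds at the time of its action.

**Lemma 2.3.** *Let $p$ be non-Zeno with $Q$ states and $n$ clocks, and let $N=Q(n+1)$. Any $N$ consecutive actions of a run span at least one time unit.*

*Proof.* Cut them into $n+1$ blocks of $Q$ actions. Each block contains a cycle, and two of these cycles satisfy Definition 2.2 through the same clock. This clock is reset in the earlier block and is at least 1 in the later one. ∎

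**Semantics.** The network is given by natural numbers $d\le D$. Messages are delivered in order, each after a latency in $[d,D]$. The jitter is $j=D-d$. We call the endpoint described by the TST the *service*. As in the input-urgent semantics of Murgia [23], it reads each message as soon as it can.

**Definition 2.4 (Reading).** Let the service be in an external choice with valuation $v$, and let the next message be $a$, sent at time $s$. For $\delta\in[d,D]$, the *reading time* is the least $t\ge\max(v(z),s+\delta)$ at which the guard of the branch ${?}a$ holds. The message *can be refused* if there is no such branch, or if for some $\delta$ there is no such least $t$.

**Definition 2.5 (Scenario).** A *scenario* $(\rho,h)$ consists of a run $\rho$ of the service and a trace $h$ of its partner, subject to three conditions.

- **(S1)** The $n$-th input of either trace carries the name of the $n$-th output of the other. The traces can be interleaved so that each input follows its output.
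- **(S2)** Each input of $\rho$ occurs at a reading time of its message.
- **(S3)** An output of $\rho$ at time $s$ is either received in $h$ at a time in $[s+d,s+D]$, or is not received in $h$ and satisfies $s+D\ge\mathrm{end}(h)$. In the latter case it is *in transit*.

The outputs of $h$ without a matching input in $\rho$ are *unread*. The service *has failed* if $\rho$ ends in one of the following:

- an internal choice none of whose guards holds at any time $t\ge\mathrm{end}(\rho)$;
- an external choice in which the first unread message can be refused;
- the state $\mathbf 1$, with some message unread.

The service is *idle* if no message is unread and $\rho$ does not end in an internal choice. The scenario is *complete* if the service has failed, or is idle, or has an output in transit.

As in local-time semantics [4], the two endpoints of a scenario need not have advanced to the same instant. In a complete scenario the service has advanced far enough to explain everything the partner has seen, including periods of silence.

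## 3. Compliance with a partner

**Definition 3.1 (Partner).** A *partner* is a function $\sigma$ that maps each trace $h$ to one of the following *decisions*.

- A *send* $(a,t)$, with $t\ge\mathrm{end}(h)$. It permits the output $({!}a,t)$, and any input at a time in $[\mathrm{end}(h),t]$.
- $\mathsf{wait}$, which permits any input at a time $t\ge\mathrm{end}(h)$.
- $\mathsf{stop}$ (success) or $\mathsf{fail}$, which permit nothing.

A trace *follows* $\sigma$ if each of its actions is permitted by the decision on the preceding prefix. A scenario $(\rho,h)$ is a scenario *of $\sigma$* if $h$ follows $\sigma$.

A send is thus a timeout: the partner emits $a$ at time $t$ unless a message arrives first, in which case it decides again. A client that follows a TST, with its own buffer and its internal choices resolved, is one example of a partner.

**Definition 3.2 (Compliance).** A partner $\sigma$ is *compliant* with $p$, written $\sigma\bowtie_\infty p$, if every scenario $(\rho,h)$ of $\sigma$ satisfies the following.

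- **(C1)** The service has not failed.
- **(C2)** If an output is in transit, then $\sigma(h)$ is neither $\mathsf{stop}$ nor $\mathsf{fail}$.
- **(C3)** If nothing is in transit and the service is idle, then $\sigma(h)$ is a send, or else $\sigma(h)=\mathsf{stop}$ and $\rho$ ends in $\mathbf 1$.
- **(C4)** If an output is in transit, then $h$ cannot be prolonged forever by outputs so that every prolongation forms a scenario of $\sigma$ with $\rho$.

For an integer $k\ge1$, it is compliant *with window $k$*, written $\sigma\bowtie_k p$, if the following also holds.

- **(C5)** If an action of $\rho$ is in transit or is later than $\mathrm{end}(h)$, then all but at most $k$ outputs of $h$ are read in $\rho$ before that action.

A type is *$k$-admissible* if $\sigma\bowtie_k p$ for some $\sigma$, and *admissible* if it is $\infty$-admissible.

Conditions (C1)–(C3) exclude missed deadlines, unexpected messages, messages left over at termination, and deadlocks. Condition (C4) prevents the partner from stopping time by sending infinitely many messages before a delivery.

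Condition (C5), which implies (C4), is a sliding window. When the partner sends its $n$-th message, the service has read the $(n-k)$-th, and whatever the service sent before that has arrived. The number of the service's own messages in transit remains unbounded.

**Example 3.3.** Let $[d,D]=[2,3]$, and consider

$${!}\mathtt{start}\{x=3,\ x\}.\ \mathrm{rec}\,X.\ {?}\mathtt{cmd}\{x=0\}.\,{!}\mathtt{tick}\{x=1,\ x\}.\,X$$

The partner that sends $\mathtt{cmd}$ at times $0,1,2,\dots$ is compliant. The $n$-th command must leave by time $n-1$, whereas the output that precedes it in the type arrives at time $n+4$ at the earliest. So every compliant partner has to run several messages ahead.

**Lemma 3.4 (Delivery).** *Let $\sigma$ satisfy (C2) and (C4). Let $(\rho,h)$ be a scenario of $\sigma$ whose oldest output in transit is $({!}b,s)$, and let $t\in[s+d,s+D]$ with $t\ge\mathrm{end}(h)$. Extend $h$ by the sends of $\sigma$ for as long as they are scheduled at times $\le t$. This process ends in a trace $h'$, and $(\rho,\ h'({?}b,t))$ is a scenario of $\sigma$.*

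*Proof.* Each extension is a scenario because $t\le s+D$. The process ends by (C4). By (C2), the last decision is $\mathsf{wait}$ or a send later than $t$, and both permit the input. ∎

## 4. Estimates and the canonical compliant

Fix $p$ and $k\in\{1,2,\dots,\infty\}$. When $k$ is finite, valuations also contain variables $r_1,\dots,r_k$. The value of $r_i$ is the time of the $i$-th most recent input of the service, or 0 if there is none. Let $V$ be the set of all variables.

We replay the partner's trace on the type as far as it determines the path of the service. The replay stops at an output that has not yet been received, or when no message is left to read.

**Definition 4.1 (Estimate).** An *estimate* is $\bot$ (an error is possible), $\top$ (the trace is impossible), or a *proper* estimate $(q,K,w,y)$. Here $q$ is a state, $K$ is a non-empty set of valuations, $w$ is a list of at most $k$ messages with their sending times, and $y$ is the current time. The list $w$ is empty unless $q$ is an internal choice.

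The function $\mathrm{adv}(q,K,w,y)$ lets the service read from $w$.

1. If $q$ is an internal choice, it returns $\bot$ if for some $v\in K$ no guard of $q$ holds at any time $\ge v(z)$. Otherwise it returns $(q,K,w,y)$.
2. If $q$ is not an internal choice and $w$ is empty, it returns $(q,K,w,y)$.
3. Otherwise let $w=(a,s)w'$. It returns $\bot$ if $q=\mathbf 1$, or if the message can be refused for some $v\in K$. If not, it returns $\mathrm{adv}(q',K',w',y)$. Here $q'$ is the continuation of ${?}a$, and $K'$ consists of the valuations reached from $K$ at all reading times.

A *step* updates an estimate by an action of the partner. The estimates $\bot$ and $\top$ never change. For $e=(q,K,w,y)$ and $t\ge y$ there are two cases.

*Input $({?}b,t)$.* Let $K'$ consist of the valuations reached from some $v\in K$ by taking the branch ${!}b$ of $q$, at a time $s\in[t-D,t-d]$ with $s\ge v(z)$ at which its guard holds. If the branch is missing or $K'=\emptyset$, the result is $\top$. Otherwise it is $\mathrm{adv}(q',K',w,t)$, where $q'$ is the continuation of the branch.

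*Output $({!}a,t)$.* The result is given by the first of the following rules that applies.

- It is $\top$ if $q$ is an internal choice and no $v\in K$ enables an output at a time $\ge\max(v(z),t-D)$.
- It is $\bot$ if $k$ is finite and the *window test* fails, that is, $|w|=k$ or $v(r_{k-|w|})>t$ for some $v\in K$.
- It is $(q,K,w(a,t),t)$ if $q$ is an internal choice, and $\mathrm{adv}(q,K,(a,t),t)$ otherwise.

The estimate $E(h)$ is obtained from $\mathrm{adv}(p,\{\mathbf 0\},\varepsilon,0)$ by performing the steps of $h$.

The next two lemmas say that estimates are exact.

**Lemma 4.2 (Realisation).**

1. *If $E(h)=(q,K,w,y)$, then for each $v\in K$ there is a scenario $(\rho,h)$ in which $\rho$ ends in $(q,v)$, nothing is in transit, and $w$ lists the unread messages. If $q$ is an internal choice, one of these scenarios can be extended by an output in transit.*
2. *If $\bot$ first arises at $h$, then some scenario $(\rho,h)$ violates (C1) or (C5), according to whether $\bot$ comes from $\mathrm{adv}$ or from the window test.*

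**Lemma 4.3 (Coverage).** *Let $(\rho,h)$ be a complete scenario, and let $h'$ be a prefix of $h$ with $E(h')\neq\bot$. Then $E(h')$ is a proper estimate $(q,K,w,y)$. Moreover, $\rho$ has a prefix that ends in $q$ with a valuation in $K$, whose outputs are those received in $h'$, and whose inputs are the outputs of $h'$ other than those in $w$.*

A decision *fits* $(q,K,w,y)$ if it is a send, or it is $\mathsf{wait}$ and $q$ is an internal choice, or it is $\mathsf{stop}$ and $q=\mathbf 1$. A partner $\sigma$ is *safe* if, for every $h$ that follows $\sigma$, we have $E(h)\ne\bot$ and $\sigma(h)$ fits $E(h)$ whenever the latter is proper.

**Theorem 4.4.** *If $\sigma\bowtie_k p$, then $\sigma$ is safe. For finite $k$ the converse also holds.*

**Definition 4.5 (Canonical compliant).** The *successors* of a decision at $e$ are the results of the steps that it permits. Let $W$ be the greatest set of estimates such that $\bot\notin W$ and every proper $e\in W$ has a fitting decision whose successors all lie in $W$. Such decisions are called *winning*. At $\top$ every decision is winning, and at $\bot$ none is.

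For finite $k$, the *canonical compliant* $\mathrm{co}_k(p)$ maps each trace $h$ to the set of winning decisions at $E(h)$.

**Theorem 4.6 (Soundness and completeness).** *Let $k$ be finite. Then $\sigma\bowtie_k p$ iff $\sigma(h)\in\mathrm{co}_k(p)(h)$ for all $h$ that follow $\sigma$. In particular, $p$ is $k$-admissible iff $E(\varepsilon)\in W$.*

*Proof.* If $\sigma$ is safe, the estimates of the traces that follow it form a set with the defining property of $W$. They therefore lie in $W$, and the decisions of $\sigma$ are winning. Conversely, a partner that takes only winning decisions is safe. Such a partner exists iff $E(\varepsilon)\in W$. Now apply Theorem 4.4. ∎

## 5. Computability of the canonical compliant

Call a TST *tame* if it is convex or if the network has no jitter. In this section types are tame and $k$ is finite. Let $M$ be the largest constant in the types under consideration, and put $H=D+kM$.

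**Lemma 5.1 (Bounded uncertainty).** *Let $E(h)=(q,K,w,y)$, and let $\alpha_x=\inf\{v(x): v\in K\}$ for $x\in V$. Every $v\in K$ satisfies $\alpha_x\le v(x)\le\alpha_x+j$ and $v(x)\le y+H$.*

The set $K$ need not be convex, even when all guards are true. A message sent at time $s$ is then read at a time $t=\max(v(z),s+\delta)$, which gives the constraint $t\le v(z)\vee t\le s+D$. Every message adds such a disjunction, with a new real constant. We have to show that they do not accumulate.

**Definition 5.2 (Clause).** A *clause* is a finite disjunction of inequalities $e\prec f_i$, each strict or weak, with a common left side $e$. This left side is a variable or a real number. Each $f_i$ is a real number, or a variable plus an integer.

We keep clauses in normal form. An inequality between two reals, or with the same variable on both sides, is evaluated. If two inequalities have reals on the right, or the same variable on the right, only the weaker is kept. A clause in normal form therefore contains **at most one real constant**. Its *shape* is what remains when this constant is erased.

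The next lemma is tropical Fourier–Motzkin elimination [1], in a form that keeps track of which coefficients are integers.

**Lemma 5.3 (Elimination).** *The sets defined by finite conjunctions of clauses are effectively closed under projection.*

*Proof.* To eliminate $x$, fix the other variables. We may assume that no clause is empty. A clause with left side $x$ defines a non-empty downward closed set of values of $x$. A clause containing an inequality $e\prec x+c$ defines a non-empty upward closed set. The sets of each kind form a chain. Hence all of them have a common point iff each set of the first kind meets each set of the second.

Take such a pair, $\bigvee_i x\prec f_i$ and $(e\prec x+c)\vee C$. The two sets meet iff

$$C\ \vee\ \bigvee_i e\prec f_i+c,$$

where a new inequality is strict iff one of its two parents is. This is a clause with left side $e$. These clauses, together with those that do not mention $x$, define the projection. ∎

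**Lemma 5.4 (Descriptions).** *In the notation of Lemma 5.1, $K$ is the part of the box $\prod_x[\alpha_x,\alpha_x+j]$ that satisfies a computable set of clauses such that:*

1. *no two clauses have the same shape;*
2. *every real constant lies in some interval $[\alpha_x,\alpha_x+j]$;*
3. *every integer is within $j$ of some difference $\alpha_x-\alpha_{x'}$.*

*In particular, the number of clauses is bounded in terms of $|V|$ and $j$.*

*Proof.* If $j=0$, the box is a point and no clause is needed. So let the type be convex. We identify each variable with its value in $v$.

Each action of the service relates the old valuation, the new one and the time $t$ of the action by clauses. Resets and copies are equalities, and each equality amounts to two clauses. For an output, the bounds on $t$ and the atoms of the guard are also conjunctions of clauses. For an input that cannot be refused, the reading time is

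$$\max(z,\ s+\delta,\ x_1+n_1,\dots,x_m+n_m), \tag{1}$$

where the $x_i\circ n_i$ are the atoms of the guard with $\circ\in\{\ge,=,>\}$. As $\delta$ ranges over $[d,D]$, the reading times are described by $z\le t$, $s+d\le t$, $x_i\le t-n_i$, and the clause

$$t\le z\ \vee\ t\le s+D\ \vee\ \bigvee_i t\le x_i+n_i .$$

By induction and Lemma 5.3, $K$ is defined by clauses. Projecting onto single variables gives the $\alpha_x$.

Now drop every clause containing an inequality that holds throughout the box, and delete every inequality that fails throughout it. In a clause $\bigvee_i u\prec x_i+c_i$ with real left side, subtract $c_1$ from both sides of each inequality. This gives (2) and (3). Clauses of the same shape differ only in their one real constant, so they are linearly ordered by implication. Keep the strongest. ∎

It remains to abstract from the real constants. With subtyping in mind, we work with *pairs* of estimates, one for each of two tame types, equipped with a common current time $y$. For a single type, take it twice.

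A *warp* is an increasing bijection $g$ of $\mathbb R$ with $g(t+1)=g(t)+1$. Warps are the symmetries behind clock regions [2, 9]. They act on estimates by moving all instants. They commute with steps, since steps use only the order and the addition of integers.

Two pairs are *similar* if there is a warp $g$ with the following properties. It maps the current time of the first pair to that of the second. Moreover, after any sequence of steps $h$ on the first pair and $g(h)$ on the second, corresponding components are both $\bot$, both $\top$, or both proper with the same state. Similarity is an equivalence. It is preserved by corresponding steps, and hence it preserves membership in $W$.

The *marks* of a pair are $y$, the numbers $\alpha_x$, and the sending times in the lists $w$. Put $G=M+2D+1$.

**Lemma 5.5 (Shift).** *Consider a pair in which each variable ranges over an interval of length at most $j$. Suppose that its marks split into a non-empty set of old marks and a set of recent marks, that $y$ is recent, and that every recent mark exceeds every old one by more than $G$. Add 1 to the old sending times, and to all values of the variables $x$ for which $\alpha_x$ is old. The resulting pair is similar to the original one, through the identity warp.*

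A *position* is a pair obtained from the initial pair by steps, shifts and warps. Shifting for as long as possible brings all marks within a bounded distance of $y$. By Lemma 5.4, only finitely many descriptions then remain, up to warps. This yields a finite game graph.

**Lemma 5.6 (Finite graph).** *From a position with rational constants one can compute a finite set of positions, containing one similar to the given one, and finitely many sample decisions at each member, such that:*

1. *for every decision there is a sample decision of the same kind (send, $\mathsf{wait}$, $\mathsf{stop}$ or $\mathsf{fail}$) with the same successors up to similarity;*
2. *up to similarity, the successors of each sample decision form a computable subset of the finite set.*

**Theorem 5.7.** *For tame $p$ and finite $k$, $k$-admissibility is decidable. The function $\mathrm{co}_k(p)$ can be computed online by a program that stores a bounded number of timestamps, which it only copies, compares and shifts by integers.*

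*Proof.* In the graph of Lemma 5.6, delete $\bot$. Then repeatedly delete the proper estimates that have no fitting sample decision with all its successors remaining. Members of $W$ are never deleted. The estimates similar to the survivors have the defining property of $W$. Hence the survivors are exactly the nodes that lie in $W$, and Theorem 4.6 decides admissibility.

The program maintains the description given by Lemma 5.4, and shifts it as far as possible after each step. All its tests are invariant under warps. They can therefore be evaluated on a copy of the description with rational constants, obtained by comparing the stored timestamps and their integer translates. ∎

**Runtime monitoring.** The same program is an exact monitor at the partner's end. Suppose that $E(h)\ne\bot$. By Lemmas 4.2 and 4.3, $E(h)=\top$ iff no complete scenario explains $h$. The monitor thus blames the service exactly when no choice of latencies accounts for the observed trace.

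## 6. Admissibility of a compliant

Without a window, the list $w$ can grow without bound. We show that a partner of a non-Zeno service never needs this. A message sent far ahead can be held back, because the service needs so long to read its predecessors that it still arrives in time.

**Theorem 6.1 (A finite window suffices).** *Let $p$ be tame and non-Zeno, and let $k=(2D+1)N$, with $N$ as in Lemma 2.3. If $p$ is admissible, then it is $k$-admissible.*

**Theorem 6.2 (Decidability of admissibility).** *Given $d\le D$ and a tame non-Zeno TST, it is decidable whether it has a compliant partner. If it has one, a compliant partner that stores boundedly many timestamps can be constructed.*

*Proof.* By Theorem 6.1, admissibility is equivalent to $k$-admissibility for a computable $k$. Apply Theorem 5.7, and let the program select one winning decision at each step. ∎

## 7. Subtyping

**Definition 7.1 (Semantic subtyping).** We write $p\sqsubseteq_k q$ if $\sigma\bowtie_k q$ implies $\sigma\bowtie_k p$ for every partner $\sigma$.

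**Theorem 7.2 (Decidability of subtyping).** *For finite $k$ and tame $p,q$, the relation $p\sqsubseteq_k q$ is decidable.*

*Proof.* If $q$ is not $k$-admissible, the relation holds. Suppose that it is. Say that a trace follows $\mathrm{co}_k(q)$ if each of its actions is permitted by some decision that $\mathrm{co}_k(q)$ assigns to the preceding prefix. Write $E_p$ for the estimates of $p$. We claim that $p\sqsubseteq_k q$ is equivalent to the following condition.

> For every $h$ that follows $\mathrm{co}_k(q)$, we have $E_p(h)\ne\bot$. If $E_p(h)$ is proper, then every decision in $\mathrm{co}_k(q)(h)$ fits it.

The condition is sufficient by Theorems 4.4 and 4.6. If it fails at $h$, define a partner as follows. On the proper prefixes of $h$, it takes decisions witnessing that $h$ follows $\mathrm{co}_k(q)$. At $h$ it takes the offending decision, if there is one. Elsewhere it takes any decision in $\mathrm{co}_k(q)$, whenever one exists. This partner is compliant with $q$, but it is not safe for $p$.

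The condition and the winning decisions are invariant under similarity of pairs. By Lemma 5.6, the condition is therefore a reachability property of a computable finite graph. ∎

## 8. Undecidability results

With disjunctions, the service can hide a discrete state in the timing of its outputs, below the resolution of the network.

**Theorem 8.1 (Disjunctive guards).** *Fix any $d<D$ and any $k\in\{1,2,\dots,\infty\}$. Then $k$-admissibility and $\sqsubseteq_k$ are undecidable for non-Zeno TSTs.*

Without non-Zenoness, the service can make unboundedly many choices before the partner learns of the first.

**Theorem 8.2 (Zeno types).** *For $d=D=2$, admissibility is undecidable for convex TSTs.*

Finally, Theorem 6.1 has no counterpart for subtyping, since a subtype may use its input buffer as memory.

**Theorem 8.3 (Subtyping without a window).** *For $d=D=0$, the relation $\sqsubseteq_\infty$ is undecidable for convex non-Zeno TSTs.*

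## 9. Conclusions and related work

We have classified admissibility and semantic subtyping of binary TSTs according to convexity, jitter, non-Zenoness and the presence of a window.

The closest work is that of Bartoletti, Cimoli and Murgia [3]. We take from it the syntax, the decision problems, and the idea of deciding subtyping through a canonical compliant. Murgia [23] shows that synchronous compliance is preserved by input-urgent asynchronous communication without latency. Other asynchronous theories ensure progress through projection [8], compatibility [6] or duality [7, 24], the last of these with timeouts. Bounded variants of untimed asynchronous subtyping are shown decidable in [12]. For general communicating timed automata, reachability is undecidable as soon as two participants exchange messages in both directions [14, 19].

Timed control under partial observation is undecidable, and becomes decidable when the resources of the controller are fixed [10]. Robust timed games [13] perturb the timing of the controller's actions but keep observations exact. Larsen and Zimmermann [21] study games with delayed control actions. These are undecidable in general, and decidable when the number of pending actions is bounded. Remote testing under latency is treated in [15], and Fränzle et al. [17] give exact zone-based algorithms for monitoring and testing under latency and jitter. We know of no earlier decision procedure for dense-time synthesis that allows jitter in both directions, unbounded buffers and unrestricted controllers.

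Several of our tools are borrowed. Estimates are a knowledge construction in the sense of Reif [25]. Tropical elimination with strict inequalities, and its use in timed verification, come from Allamigeon et al. [1]. Our addition is that one real constant per inequality suffices, which makes the knowledge game finite. The lower bounds use counters represented as sets of data values [16], rows aligned by time distance [2], and queue machines encoded in subtyping [11].

Our partners are programs, and the canonical compliant is not a term of Definition 2.1. We do not decide whether a compliant partner exists within that syntax. We also do not treat multiparty sessions, or the non-urgent inputs of [8], for which the question in [3] was originally phrased. The exact complexity of the decidable cases remains open.

## Appendix A. Proofs for Section 4

**Proof of Lemma 4.2.** We use induction on the computation of $E(h)$, including the calls of $\mathrm{adv}$. Each new valuation arises from an earlier one by an action that satisfies its guard and (S2) or (S3). Appending this action to the earlier run gives the required run.

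Let $q$ be an internal choice. If the last step was an output of the partner performed at an internal choice, the test for $\top$ provides an output of the service at a time $\ge y-D$. Otherwise $h$ is empty, or the last step added an action at a time $\ge y-D$. Case 1 of $\mathrm{adv}$ then provides such an output.

If $\bot$ comes from $\mathrm{adv}$, the service has failed in the scenario of the offending valuation. Suppose that it comes from the window test on $({!}a,t)$.

- If $|w|=k$, then $q$ is an internal choice and some output at a time $\ge t-D$ is enabled. This output is in transit, with $k+1$ messages unread.
- Otherwise, for some $v\in K$ the input recorded in $r_{k-|w|}$ is later than $t$. The number of messages not read before it is $(k-|w|)+|w|+1=k+1$. ∎

**Proof of Lemma 4.3.** We maintain a prefix $\rho'$ with the stated properties along the computation of $E(h')$. All outputs of $\rho'$ are received in $h$. By completeness, $\rho'$ is therefore a proper prefix of $\rho$ unless the service is idle or has failed in $(\rho',h)$.

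In case 3 of $\mathrm{adv}$ the service is not idle, and it has not failed because the result is not $\bot$. So $\rho$ continues by reading the head of $w$, and by (S2) the new valuation lies in $K'$.

At a step $({?}b,t)$, the run $\rho$ has a further output, so $q\neq\mathbf 1$. If $q$ were an external choice, $w$ would be empty. That output would then follow the reading of a message sent after $({?}b,t)$, contrary to (S1). Hence the next action of $\rho$ is this output, and by (S3) the new valuation lies in $K'$.

At a step $({!}a,t)$ with $q$ an internal choice, the set $K$ has passed case 1 of $\mathrm{adv}$. So $\rho$ continues with an output at some time $s$. This output is received after the present step or is in transit, whence $s+D\ge t$. The result is therefore not $\top$. If $q$ is not an internal choice, the step is a call of $\mathrm{adv}$, treated above. ∎

**Proof of Theorem 4.4.** Let $\sigma\bowtie_k p$. Lemma 4.2(2) excludes $\bot$. By Lemma 4.2(1), the decisions fit: use (C2) at an internal choice and (C3) elsewhere.

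Conversely, let $k$ be finite and $\sigma$ safe. Let $(\rho,h)$ be a complete scenario of $\sigma$. Lemma 4.3 gives $E(h)=(q,K,w,y)$ and a prefix $\rho'$. If $q$ is an internal choice, then $\rho$ continues after $\rho'$ with an output in transit. Otherwise $w$ is empty, $\rho=\rho'$, nothing is in transit and the service is idle. As $\sigma(h)$ fits, we obtain (C2) and (C3). We also obtain (C1) for scenarios with nothing in transit.

For (C5), consider an action that is in transit or later than $\mathrm{end}(h)$. We may assume the scenario to be complete. Indeed, in the second case we can prolong $\rho$ until the service fails, becomes idle or performs an output. If the action lies beyond $\rho'$, all the messages not read before it are in $w$, and $|w|\le k$.

Otherwise the action is an input of $\rho'$ later than $\mathrm{end}(h)$. Let $h$ have $n$ outputs, where we may assume $n>k$. Apply Lemma 4.3 just before the $n$-th output. The window test passed there concerns input number $n-k$ of $\rho$, so this input is not later than $\mathrm{end}(h)$. Our action comes after it, which proves (C5), and hence (C4).

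Finally, suppose that the service has failed with some outputs in transit. Deliver them one by one using Lemma 3.4, each with latency $D$. The failure persists, and we reach a failed scenario with nothing in transit. This was excluded above. ∎

## Appendix B. Proofs for Section 5

**Proof of Lemma 5.1.** The time of an output ranges within $[t-D,t-d]$. If $j=0$, the reading time is a function of the valuation, so $K$ remains a singleton. For a convex type, the reading time is (1). By induction, each argument of this maximum ranges within an interval of length $j$, and so does the maximum. This proves the first bound.

For the second, take the run built for $v$ in Lemma 4.2. Its outputs have been received, so they are not later than $y$. If $h$ has $n>k$ outputs, the last window test shows that input $n-k$ is not later than $y$. So at most $k$ actions are later than $y$, and all of them are inputs. The truth of a guard does not change after $v(z)+M$, so a reading time is at most $\max(v(z)+M,\ y+D)$. Hence no action is later than $y+D+kM$. ∎

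**Proof of Lemma 5.5.** Let $o$ be the largest old mark. Call the values of the shifted variables and the arrival times of the shifted messages *old instants*. Both before and after the shift, they are at most $o+D+1$.

All other values and arrival times exceed $o+G$. Every output of the service considered in a later step is at a time $\ge y-D$. Every later input either follows such an output, or reads a message sent at a time $\ge y$. All these *recent instants* exceed $o+G-D=(o+D+1)+M$.

Perform the same steps on both pairs. Comparisons between two old instants, or between two recent ones, have the same outcome in both. So do comparisons between an old instant and a recent one, as their difference exceeds $M$ in both pairs. In particular, the number $\max(v(z),s+\delta)$ at an input is recent and is the same in both pairs.

Thus all tests agree and all new actions have the same times. By induction the two pairs continue to differ only by the shift of the old instants that are still present. ∎

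**Proof of Lemma 5.6.** Lemmas 5.1 and 5.4 hold for all positions. Indeed, the bound $j$ and definability by clauses are preserved by each step, shift and warp. The bound $y+H$ persists because a shift moves only instants that stay below $y$, and does not affect the instants produced afterwards.

*Signatures.* Given a position, apply shifts for as long as possible. This ends, since each shift raises the least mark by 1 and leaves it below $y$. There are at most $m=2(|V|+k)+1$ marks, and they now lie in $[y-mG,\ y+H]$.

Take the descriptions of Lemma 5.4. They involve boundedly many reals $u_i$, namely the marks and the constants of the clauses, all within a bounded distance of $y$. The integers in the clauses are bounded too. The *signature* consists of the discrete data and the numbers $\lfloor u_i-u_{i'}\rfloor$. There are finitely many signatures.

If two descriptions have the same signature, the map $u_i+n\mapsto u_i'+n$, for $n\in\mathbb Z$, is well defined and increasing. Linear interpolation extends it to a warp. So positions with the same signature are similar.

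*Sample times.* Let $e$ be a position with rational constants. The integer translates of its reals cut $[y,\infty)$ into points and open intervals, which we call cells. If $t$ and $t'$ lie in the same cell, some warp fixes $e$ and maps $t$ to $t'$. Steps at $t$ and at $t'$ therefore give similar results. This warp also maps $[y,t]$ onto $[y,t']$, so the sends $(a,t)$ and $(a,t')$ have the same successors up to similarity.

Next, let $t\ge y+H+G$. A step does not depend on the previous current time. Replace that time by $t+1$. All other marks are then old, and shifting them gives the translate by 1 of $e$ with current time $t$. So steps at $t+1$ and at $t$ give similar results. Consequently, for $t>y+H+G+2$, the sends $(a,t)$ and $(a,t-1)$ have the same successors up to similarity.

Choose one rational in each cell of $[y,\ y+H+G+2]$. The sample decisions are $\mathsf{wait}$, $\mathsf{stop}$, $\mathsf{fail}$ and the sends at these times. Up to similarity, all their successors are obtained by steps at the chosen times. These steps are computable by Lemma 5.4, since the tests of Definition 4.1 are sentences of linear real arithmetic. Explore the successors, keeping one position for each signature encountered. The exploration terminates and gives the required set. ∎

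## Appendix C. Proofs for Section 6

**Proof of Theorem 6.1.** Let $\sigma\bowtie_\infty p$. Estimates are taken with window $k$. We build a safe partner $\sigma'$ that simulates $\sigma$ and holds messages back.

Given a finite sequence of inputs, build its *virtual trace* as follows. For each input $({?}b,t)$ in turn, append the sends that $\sigma$ schedules at times $\le t$, and then the input. After the last input, append all the further sends of $\sigma$, possibly infinitely many. The outputs of the virtual trace form the *plan*. The plan is undefined if some input is never reached or is not permitted. Appending inputs at times $\ge t$ retains the outputs planned at times $\le t$, and creates none at times $<t$.

Let $h$ have $n-1$ outputs. If $E(h)$ is not proper, or the plan for the inputs of $h$ is undefined, let $\sigma'(h)=\mathsf{fail}$. Otherwise let $E(h)=(q,K,w,y)$, and distinguish three cases.

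- If the plan has an $n$-th output and $|w|=k$, let $\sigma'(h)=\mathsf{wait}$.
- If the plan has an $n$-th output $({!}a,s)$ and $|w|<k$, let $\sigma'(h)=(a,\max(s,y,\tau))$, where $\tau=\sup_{v\in K}v(r_{k-|w|})$.
- If the plan has no $n$-th output, let $\sigma'(h)$ be the decision of $\sigma$ at the end of the virtual trace.

Thus $\sigma'$ sends the planned messages in order, never earlier than planned, and it never fails the window test. Let $(\rho,h)$ be a complete scenario of $\sigma'$. All proper prefixes of $h$ have proper estimates and defined plans, since $\mathsf{fail}$ permits nothing.

**Claim 1.** *Suppose that message $n$ is planned at $s$ and sent at $s'>s$, and that $\rho$ has at least $n-1$ inputs. Then $n>k$, and input $n-1$ of $\rho$ occurs at a time $\ge s'+D$.*

Let $m\le n$ be the first message sent at time $s'$. Let $h'$ be the longest prefix of $h$ with $\mathrm{end}(h')<s'$. It has $m-1$ outputs, and its plan has an $m$-th output at a time $\le s<s'$. The next action of $h$ occurs only at $s'$. So at $h'$ we have either $|w|=k$ or $\tau\ge s'$. Apply Lemma 4.3 to $h'$.

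- If $|w|=k$, the next action of $h$ is an input at time $s'$. The matching output occurs at a time $\ge s'-D$, and it precedes input $m-k$ in $\rho$.
- If $\tau\ge s'>0$, then $r_{k-|w|}$ records input $m-k$. By Lemma 5.1, the time of this input in $\rho$ is at least $\tau-j\ge s'-D$.

In both cases $m>k$, and input $m-k$ occurs at a time $\ge s'-D$. By Lemma 2.3, the $k$ inputs $m-k,\dots,m-1$ span at least $2D+1$ time units. This proves the claim.

For a delayed message we therefore have $\max(v(z),s+\delta)=\max(v(z),s'+\delta)=v(z)$. Holding it back changes neither its reading time nor whether it can be refused.

**Claim 2.** *The plan for $h$ is defined. Let $\hat h$ be the shortest prefix of the virtual trace that contains all its inputs and at least as many outputs as $h$. Then $(\rho,\hat h)$ is a scenario of $\sigma$.*

Let $\rho_i$ be the prefix of $\rho$ ending with its $i$-th output, and let $\hat h_i$ be the virtual trace up to its $i$-th input. Both are empty for $i=0$. Assume that $(\rho_i,\hat h_i)$ is a scenario of $\sigma$, and that input $i+1$ of $h$ occurs at time $t$.

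By (S1), the messages read in $\rho_{i+1}$ were sent in $h$ before this input. They are thus planned at times $\le t$. Extend $\hat h_i$ until it contains them all. By Claim 1, the result forms a scenario of $\sigma$ with $\rho_{i+1}$, whose last output is in transit. Lemma 3.4 shows that $\hat h_{i+1}$ exists and forms a scenario with $\rho_{i+1}$.

After the last input, append the remaining outputs of $\hat h$ and then the rest of $\rho$. Condition (S2) holds by Claim 1, and (S3) holds because $\mathrm{end}(\hat h)\le\mathrm{end}(h)$. This proves the claim.

We can now show that $\sigma'$ is safe. Let $h$ follow $\sigma'$. If $E(h)=\bot$, Lemma 4.2 gives a failed scenario $(\rho,h)$. By the two claims, $(\rho,\hat h)$ is a failed scenario of $\sigma$, which is impossible.

If $E(h)$ is proper, Lemma 4.2 gives a complete scenario $(\rho,h)$. It has an output in transit if $q$ is an internal choice. Otherwise the service is idle and nothing is in transit. By Claim 2 the plan is defined. The decisions in the first two cases of the definition of $\sigma'$ fit. In the third case, $\hat h$ is the whole virtual trace and has as many outputs as $h$. Then $\sigma'(h)=\sigma(\hat h)$ fits, by (C2) or (C3) applied to $(\rho,\hat h)$.

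By Theorem 4.4, $\sigma'\bowtie_k p$. ∎

## Appendix D. Proofs for Section 8

**Proof of Theorem 8.1.** Consider a two-counter machine, each of whose transitions increments a counter, decrements a positive counter, or tests a counter for zero. It is undecidable whether it has an infinite run starting with both counters at zero [22].

Let $\Omega={!}\mathtt{tick}\{c<0\}$, a type with no compliant partner. Then $\Omega\sqsubseteq_k p$ holds iff $p$ is not $k$-admissible. So it suffices to treat admissibility.

*The type.* Put $\Delta=2D+2$. Round $n$ starts at $T=6\Delta n$ and has six actions. The *offset* of action $i$ is its time minus $T+i\Delta$. Action $i\le5$ resets a clock $x_i$. Action 6 has the guard $c=6\Delta$ and resets $c$, which makes the type non-Zeno.

A guard can compare the current offset, and the offsets of the last resets of the $x_i$, with each other and with integers. This is because the nominal times $T+i\Delta$ differ by known integers. All outputs are named $\mathtt{tick}$, and all input guards are true. The actions of a round are as follows.

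- Action 1 is an input, with offset $e_1$. It names a transition that leaves the current state of the machine.
- Action 2 is an input $\mathtt{data}$, with offset $e_2$.
- Action 3 is an output with the same offset $\theta$ as in the previous round. Its guard also requires $e_1,e_2\in[0,j+1]$ and $|e_1-e_2|\le j$.
- Actions 4 and 5 are outputs with offsets $\mu_1$ and $\mu_2$, constrained below.
- Action 6 is an output with offset 0, after which the type moves to the target state of the transition.

Round 0 has only actions 3–6, with any $\theta\in[0,1]$ and with $\mu_1=\mu_2=0$. A machine state without transitions is translated to $\Omega$.

Let *hit* be the condition $e_2-j=\theta=e_1$, and let *miss* be the condition $\theta<e_2-j\ \vee\ \theta>e_1$. The new offset $\mu_i'$ depends on the old one $\mu_i$, and on what the transition does to counter $i$.

| Operation on counter $i$ | Guard |
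|---|---|
| none | $\mu_i'=\mu_i$ |
| zero test | $\mu_i'=\mu_i$ and $\mu_i\ne1$ |
| increment, hit | $\mu_i\ne1$ and $\mu_i'=1$ |
| decrement, hit | $\mu_i\ne0$ and $\mu_i'=0$ |
| increment or decrement, miss | $\mu_i'=\mu_i$ |
| increment or decrement, neither | $0<\mu_i'<1$ |

The guard for an increment or a decrement is the disjunction of its three cases. Counter $i$ will be represented by a finite set $S_i\subseteq[0,1]$. The offset $\mu_i$ records whether $\theta\in S_i$, and the values strictly between 0 and 1 mean "unknown".

*An infinite run gives a partner.* In each round $n\ge1$ the partner picks $\xi\in[0,1]$. For an increment it picks $\xi\notin S_i$ and adds it to $S_i$. For a decrement it picks $\xi\in S_i$ and removes it. For a zero test, $\xi$ is arbitrary. Ignoring its inputs, it sends the transition at time $T+\Delta-d+\xi$, and $\mathtt{data}$ at time $T+2\Delta-d+\xi$.

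Then $e_1,e_2\in[\xi,\xi+j]$, so action 3 is enabled and $e_2-j\le\xi\le e_1$. A hit implies $\theta=\xi$, and a miss implies $\theta\ne\xi$. By induction, $\mu_i=1$ implies $\theta\in S_i$, and $\mu_i=0$ implies $\theta\notin S_i$. Hence all the guards can be met, which gives (C1).

The partner always has a send scheduled, which gives (C2) and (C3). Each message leaves more than $D$ after the latest possible reading of its predecessor. This gives (C5) for $k=1$, and hence for every $k$.

*A partner gives an infinite run.* Let $\sigma\bowtie_\infty p$. We deliver action $i$ of each round at time $T+i\Delta+D$, using Lemma 3.4. This is possible for every offset in $[0,1]$, since $j\ge1$. The partner's trace is then independent of the offsets.

We maintain a trace $h$, a finite run of the machine with final counter values $|S_1|$ and $|S_2|$, and a scenario $(\rho_\theta,h)$ of $\sigma$ for *every* $\theta\in[0,1]$. In this scenario nothing is in transit, $\mu_i=1$ if $\theta\in S_i$, and $\mu_i=0$ otherwise. Round 0 establishes this with empty sets.

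In the next round, (C3) forces $\sigma$ to supply two messages. By (C1), they are a transition and $\mathtt{data}$, and action 3 is enabled for all choices of latencies. The bounds on $e_1$ and $e_2$ force the sending times to be $T+\Delta-d+\xi_1$ and $T+2\Delta-d+\xi_2$, with $\xi_1,\xi_2\in[0,1]$. The largest possible value of $|e_1-e_2|$ is then $|\xi_1-\xi_2|+j$. So $\xi_1=\xi_2$, and we call this number $\xi$.

Give the first message latency $d$ and the second latency $D$. Then $e_1=\xi=e_2-j$, so we have a hit if $\theta=\xi$ and a miss otherwise. Condition (C1) for $\rho_\xi$ shows that $\xi\notin S_i$ at an increment, and $\xi\in S_i$ at a decrement. Condition (C1) for all the $\rho_\theta$ shows that $S_i=\emptyset$ at a zero test.

The transition is thus enabled. Adding or removing $\xi$ as appropriate, and completing the round, restores the invariant. Hence the machine has an infinite run. ∎

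**Proof of Theorem 8.2.** It is undecidable whether a finite set of Wang tiles tiles $\mathbb N^2$. This follows from Berger's theorem for the plane [5] by compactness.

*The type.* The service reads rounds $r=0,1,\dots$. Each round is a non-empty sequence of tiles followed by $\#$, and round 0 has one tile. Input guards are true. Each input resets a clock $x_0$, and is answered by one output whose guard includes $x_0=0$. A message is therefore read 2 time units after it is sent, and the answer arrives 2 time units later.

The answer to the first tile of a round requires $c=2$ and resets $c$. The answers to the other tiles require $c\le1$, and the answer to $\#$ requires $c=1$. So round $r$ must be sent starting at time $2r$ and ending at time $2r+1$.

The *cell* of a tile is the closed interval from its sending time to that of the next message, translated by $-2r$. The cells of a round cover $[0,1]$. Number the tiles of each round from 0. Tile $n$ of round $r$ is meant for the point $(n,r-n)$.

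Tile $n$ of one round and tile $n'$ of the next form a *bad pair* in the following cases, where congruences are modulo 3.

- $n'-n\equiv2$.
- $n'-n\equiv0$, and either both tiles are last in their rounds or the second does not fit above the first.
- $n'-n\equiv1$, and the second does not fit to the right of the first.

All answers are $\mathtt{skip}$, with two exceptions. The service may once answer a tile with $\mathtt{mark}$, and it may then do so once more in the next round. It resets $x$ at the first mark, and $x'$ at the output that follows. The second mark has the additional guard $x'\le2$. If the marked pair is bad, the output following the second mark has the additional guard $x<2$.

This type is convex and has finitely many states. On correctly timed rounds, it can fail iff some bad pair has intersecting cells.

*A tiling gives a partner.* In round $r$ the partner sends the $r+1$ tiles of the $r$-th antidiagonal, with cells of equal length. It ignores its inputs. Cell $n$ of a round meets exactly the cells $n$ and $n+1$ of the next, so no bad pair has intersecting cells. The partner always has a send scheduled, and it sends finitely many messages in bounded time. It is therefore compliant.

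*A partner gives a tiling.* Let $\sigma$ be compliant. We extend a scenario in which the service has read every message and answered it with $\mathtt{skip}$. If $\sigma$ schedules a send no later than the next delivery, or nothing is in transit, we perform the send and let the service answer. Otherwise we perform the delivery.

By (C1)–(C3), this continues forever and produces infinitely many correctly timed messages. Every round is finite by (C4), since round $r$ is sent by time $2r+1$ and its first answer is due at $2r+4$.

Suppose that a bad pair in rounds $r$ and $r+1$ has intersecting cells. Round $r+1$ has been sent by time $2r+3$, before any answer to round $r$ arrives. The same trace of the partner therefore forms a scenario with the run that marks this pair. The service fails in that scenario, contrary to (C1).

Now start from the pair $(0,0)$ of cells of rounds $r$ and $r+1$. Repeatedly replace the cell that ends first by its successor. In a tie, replace one that is not last in its round. This visits only intersecting pairs, and it ends at the two last cells.

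The difference $n'-n$ starts at 0, changes by 1 at each move, and is never congruent to 2. So it alternates between 0 and 1, and it equals 1 at the end. Hence round $r+1$ has one more tile than round $r$, and all the pairs $(n,n)$ and $(n,n+1)$ are visited. None of them is bad, so the rounds form a tiling of $\mathbb N^2$. ∎

**Proof of Theorem 8.3.** Consider deterministic machines with an initially empty queue over an alphabet $\Gamma$. In each state, such a machine halts, or appends a symbol, or appends a symbol and then removes the head and branches on it. Halting is undecidable, since these machines simulate a Turing machine by cycling its configuration through the queue.

The type $p$ follows the control of the machine. Appending $a$ becomes ${!}a\{c=1,\ c\}$. Removing the head becomes $\sum_{b\in\Gamma}{?}b\{c\le0\}$. Halting becomes $\mathrm{rec}\,X.\,{!}\mathtt{halt}\{c=1,\ c\}.X$. The type $q$ is given by

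$$q=\sum_{b\in\Gamma}{?}b\{c\le0\}.\bigoplus_{a\in\Gamma}{!}a\{c=1,\ c\}.\,q_{a,b}
\qquad\quad
q'=\sum_{b\in\Gamma}{?}b\{c\le0\}.\!\!\bigoplus_{a\in\Gamma\cup\{\mathtt{halt}\}}\!\!{!}a\{c=1,\ c\}.\,q'$$

where $q_{a,b}$ is $q$ if $a=b$, and $q'$ otherwise. Both types are convex and non-Zeno, and both perform their $m$-th output at time $m$. We show that $p\sqsubseteq_\infty q$ iff the machine does not halt.

Suppose that it halts after appending $a_1\cdots a_m$. Consider the partner that sends $a_n$ at time $n-1$, and a fixed symbol at every later integer time. It fails only if its inputs begin with $a_1\cdots a_m\,\mathtt{halt}$. This cannot happen with $q$, so the partner is compliant with $q$. It does happen with $p$, which then violates (C2).

Suppose that the machine does not halt, and let $\sigma\bowtie_\infty q$. By Theorem 4.4, $\sigma$ is safe for $q$.

**Claim.** *If $(\rho,h)$ is a scenario of $\sigma$ with $p$, where $h$ has $m$ inputs and $\mathrm{end}(h)\le m+1$, then $E_q(h)$ is proper.*

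Safety excludes $\bot$. We exclude $\top$ by induction along $h$. After $i$ inputs, a send occurs at a time $\le i+1$, and so it does not give $\top$.

Consider input $i+1$, which occurs at time $i+1$. If the estimate were at an external choice, safety would force $\sigma$ to schedule a send at a time $\le i$, and the input would not be permitted. So the estimate is at an internal choice. This choice offers the symbol received, unless the symbol is $\mathtt{halt}$ and $q'$ has not been entered. In that case the first $i$ messages of the partner equal the first $i$ outputs of $p$. Then $p$ has simulated the machine faithfully up to a halting state, a contradiction. This proves the claim.

The claim applies whenever $p$ has an output in transit. Since $q$ never reaches $\mathbf 1$, safety gives (C2) for $p$. An infinite prolongation violating (C4) for $p$ consists of sends at times $\le m+1$. After at most one of them, the estimate for $q$ is at an internal choice with an output enabled at $m+1$. By Lemma 4.2, the prolongation violates (C4) for $q$ too. So (C4) holds for $p$.

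By Lemma 3.4, it remains to check (C1) and (C3) when nothing is in transit. The internal choices of $p$ are entered with $c=0$, so they never fail. If $p$ is at an external choice after $m$ outputs, it has read fewer than $m$ messages. Apply the claim to the prefix of $h$ ending with its $m$-th input. It shows that $q$ has read $m$ messages, all in $\Gamma$ and all sent by time $m-1$. Hence $p$ is not idle and does not refuse the next message. Thus $\sigma\bowtie_\infty p$. ∎
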